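# Triply nonlinear degenerate parabolic equations without structure, modulus or growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for ∂ₜb(u) + div F(u) − div a(u,∇φ(u)) + ψ(u) = f, where b, φ, ψ are continuous and nondecreasing and F is continuous. We prove the L¹ comparison principle for entropy solutions when a(r,ξ) is continuous and monotone in ξ and merely Borel in r. For continuous coercive a of arbitrary growth, we prove existence and stability under perturbation of all nonlinearities and data. No structure condition is needed for the convergence of b(u) and ψ(u). We also determine exactly which structure condition is needed for the convergence of φ(u).

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$, and $z=(t,x)$. We consider
$$
\begin{cases}\partial_t b(u)+\operatorname{div}F(u)-\operatorname{div}a(u,\nabla\phi(u))+\psi(u)=f&\text{in }Q,\\ b(u)|_{t=0}=b(u_0),\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,\end{cases}\tag{P}
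$$
with $u_0\in L^\infty(\Omega)$ and $f\in L^1(Q)$. Throughout we assume:

**(A1)** $b,\phi,\psi:\mathbb R\to\mathbb R$ are continuous, nondecreasing and vanish at $0$, and $F\in C(\mathbb R;\mathbb R^N)$.

**(A2)** $a:\mathbb R\times\mathbb R^N\to\mathbb R^N$ is Borel. For each $r$, the map $a(r,\cdot)$ is continuous and monotone, and $a(r,0)=0$.

For existence and stability we add:

**(A3)** $a$ is continuous, and for each $r$ we have $a(r,\xi)\cdot\xi/|\xi|\to\infty$ as $|\xi|\to\infty$.

To obtain bounded solutions we use the following condition on a family of data $(u_0,f)$, taken from [ABKO].

**(B)** The $u_0$ are bounded in $L^\infty(\Omega)$. For each sign, either $b(\pm\infty)=\pm\infty$ and the integrals $\int_0^T\|f^\pm(t)\|_\infty\,dt$ are bounded, or $\psi(\pm\infty)=\pm\infty$ and the $f^\pm$ are bounded in $L^\infty(Q)$.

### 1.1. Previous results

The most general multidimensional stability theorem for (P) that I know is that of Andreianov, Bendahmane, Karlsen and Ouaro [ABKO, Theorem 2.2]. It gives $L^1(Q)$ convergence of $b_n(u_n)$, $\psi_n(u_n)$ and $\phi_n(u_n)$, and weak-* convergence of a subsequence of $u_n$ to an entropy solution. Besides (A1), (A2), (B) and continuity of $a$, it assumes:

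1. The structure condition $b(r)=b(s)\Rightarrow\phi(r)=\phi(s)$, and the special form $F=\tilde F(b,\psi,\phi)$.
2. That $\phi$ is strictly increasing off a closed set $E$, and the $\varepsilon$-neighbourhood of $\phi(E)$ has measure $O(\varepsilon)$ along a sequence $\varepsilon\to0$.
3. For $r,s$ in the same component of $\mathbb R\setminus E$, the Lipschitz-type condition
$$(a(r,\xi)-a(s,\eta))\cdot(\xi-\eta)\ge -C(r,s)(1+|\xi|^p+|\eta|^p)|\phi(r)-\phi(s)|.$$
4. The Leray–Lions bounds, with $p\in(1,\infty)$ and a continuous $C$, both independent of $n$:
$$a(r,\xi)\cdot\xi\ge|\xi|^p/C(r),\qquad |a(r,\xi)|\le C(r)(1+|\xi|^{p-1}).\tag{LL}$$

Their existence and uniqueness theorems also require 2–4. The other closest results are the following.

- Carrillo [C] treats $a(r,\xi)=\xi$. Carrillo and Wittbold [CW] treat $\phi=\mathrm{Id}$ under a condition of type 3; see [BW] for the semigroup theory of that case. Ammar and Redwane [AR] and Ammar [Am] treat $L^1$ data for special $\phi$. The recent comparison theorem of Liu [Liu] for obstacle problems requires $a=a(\xi)$.
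- Coercivity as in (A3) is treated for $N=1$ by Bénilan and Touré [BT] and Ouaro and Touré [OT].
- Without a structure condition, Andreianov and Wittbold [AnW] study $\partial_tb(u)+\operatorname{div}F(u)-\Delta u=f$. They prove continuous dependence on the data for Lipschitz $F$, and existence of extremal solutions for continuous $F$.
- Droniou, Eymard and Talbot [DET] prove uniform-in-time stability, along subsequences, for a doubly degenerate Leray–Lions class without convection.

### 1.2. Entropy solutions

Let $\operatorname{sgn}^+=1_{(0,\infty)}$ and $\operatorname{sgn}^-=-1_{(-\infty,0)}$. Write $w=\phi(u)$ and $A=a(u,\nabla w)$. For $k\in\mathbb R$ and $\zeta\in C_c^\infty([0,T)\times\overline\Omega)$ put
$$
\begin{aligned}E_k^\pm(\zeta)={}&\int_Q\operatorname{sgn}^\pm(u-k)\big\{(b(u)-b(k))\zeta_t+(F(u)-F(k)-A)\cdot\nabla\zeta+(f-\psi(u))\zeta\big\}\,dz\\&+\int_\Omega(b(u_0)-b(k))^\pm\zeta(0,x)\,dx.\end{aligned}
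$$
We call $\zeta$ *admissible* for $E_k^\pm$ if $\zeta\ge0$ and either $\pm k\ge0$ or $\zeta\in C_c^\infty([0,T)\times\Omega)$.

**Definition.** A function $u\in L^\infty(Q)$ is an *entropy solution* if $w\in L^1(0,T;W_0^{1,1}(\Omega))$, the functions $A$ and $A\cdot\nabla w$ are integrable, and:

**(E1)** $E_k^\pm(\zeta)\ge0$ for all $k$ and all admissible $\zeta$.

**(E2)** For $0\le h\in C_c(\mathbb R)$ and $0\le\zeta\in C_c^\infty(Q)$,
$$\int_{\mathbb R}E_k^+(\zeta)h(k)\,d\phi(k)\ge\int_Qh(u)\,A\cdot\nabla w\,\zeta\,dz.$$

Condition (E2) is a local energy inequality. **Under (LL) it is automatic, and our solutions are exactly those of [ABKO]** (Lemma 5). For general growth it is part of the definition, like the dissipation inequality in [CP].

### 1.3. New results

**Theorem 1 (comparison).** Assume only (A1) and (A2). Every entropy solution satisfies $b(u)\in C([0,T];L^1(\Omega))$ and $b(u)(0)=b(u_0)$. If $u,\hat u$ are entropy solutions with data $(u_0,f)$ and $(\hat u_0,\hat f)$, then for all $t$
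$$
\int_\Omega(b(u)-b(\hat u))^+(t)+\int_0^t\!\!\int_\Omega(\psi(u)-\psi(\hat u))^+\le\int_\Omega(b(u_0)-b(\hat u_0))^++\int_0^t\!\!\int_\Omega(f-\hat f)^+.
$$

**Theorem 2 (existence).** Under (A1)–(A3) and (B), problem (P) has a greatest and a least entropy solution.

**Theorem 3 (stability).** Let $(b_n,\phi_n,\psi_n,F_n,a_n)\to(b,\phi,\psi,F,a)$ locally uniformly, where every term and the limit satisfy (A1)–(A3). Let $b_n(u_0^n)\to b(u_0)$ in $L^1(\Omega)$ and $f_n\to f$ in $L^1(Q)$. Assume that the family of all these data satisfies (B) for the limit functions $b,\psi$. Let $u_n$ be any entropy solution of the $n$-th problem and $u$ any entropy solution of (P).

(i) With no further assumption,
$$b_n(u_n)\to b(u)\ \text{ in }C([0,T];L^1(\Omega)),\qquad\psi_n(u_n)\to\psi(u)\ \text{ in }L^1(Q).$$

(ii) Suppose that
$$\phi\text{ is constant on every interval on which }b+\psi\text{ is constant.}\tag{S}$$
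Then $\phi_n(u_n)\to\phi(u)$ in $L^1(Q)$. Moreover $\nabla\phi_n(u_n)\rightharpoonup\nabla\phi(u)$ and $a_n(u_n,\nabla\phi_n(u_n))\rightharpoonup a(u,\nabla\phi(u))$ weakly in $L^1(Q)$. Both of these convergences are strong if every $a(r,\cdot)$ is strictly monotone.

(iii) If (S) holds and $F$ is also constant on those intervals, then $(u_n)$ is bounded in $L^\infty(Q)$ and each of its weak-* cluster points is an entropy solution.

**Theorem 4 (sharpness).** Let $b,\phi,\psi$ be any functions as in (A1) for which (S) fails. Take $\Omega=(0,5)$ and $a(r,\xi)=\xi$. There are a continuous flux $F=K\circ\phi$ and bounded data for which (P) has entropy solutions $u_n$ such that no subsequence of $\phi(u_n)$ converges in $L^1(Q)$.

Theorem 3 contains [ABKO, Theorem 2.2]. Assumptions 2–4 are replaced by coercivity alone, and the convergence of $b_n(u_n)$ becomes uniform in time. Assumption 1 disappears in (i). In (ii) it is replaced by the optimal condition (S), which [ABKO] could use only for fixed nonlinearities.

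The results go beyond those above even for $b=\phi=\mathrm{Id}$. For example,
$$u_t=\operatorname{div}\big(|\nabla u|^{p(u)-2}\nabla u\big)+f$$
is well posed in the entropy class for every continuous $p:\mathbb R\to(1,\infty)$, and it is stable under locally uniform perturbation of $p$. Compare [ABO], where uniqueness for the stationary problem is obtained for regular exponents with $\inf p>N$.

**Method.** We use Kruzhkov's doubling of variables [K], Carrillo's treatment of the boundary [C], and measure-valued solutions in the spirit of DiPerna [D]. The usual doubling argument compares $a(r,\cdot)$ with $a(s,\cdot)$ at nearby levels, which is why assumption 3 appears. Guided by the kinetic viewpoint [CP], we instead disintegrate both solutions over their levels. Only *equal* levels then interact, so monotonicity suffices. The argument applies to joint Young measures of $(u_n,\nabla\phi_n(u_n))$, so no compactness in time is needed.

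## 2. Measure-valued solutions and their levels

For $g\in C(\mathbb R)$ let $\Phi_g(r)=\int_0^rg\,d\phi$. If $u$ is bounded and $w=\phi(u)\in L^1(0,T;W^{1,1}_0)$, then $\Phi_g(u)$ belongs to the same space and
$$\nabla\Phi_g(u)=g(u)\nabla w.\tag{1}$$
Indeed, $\Phi_g(u)=\int_0^wg(\gamma(l))\,dl$ for a monotone right inverse $\gamma$ of $\phi$. We have $\gamma(w)=u$ unless $w$ is one of countably many values, and $\nabla w=0$ a.e. on that exceptional set.

**Lemma 5.** Assume (LL). A bounded $u$ is an entropy solution if and only if $w\in L^p(0,T;W_0^{1,p})$, the weak formulation of (P) holds, and (E1) holds.

*Proof.* For necessity, use (LL), and use (E1) with large $|k|$.

For sufficiency, let $H(r)=\int_{-\infty}^rh\,d\phi$ and $I(r)=\int_{-\infty}^rH\,db$. By Fubini's theorem, the left side of (E2) equals
$$
\int_Q I(u)\zeta_t+\Big(H(u)(F(u)-A)-\int_{-\infty}^uFh\,d\phi\Big)\cdot\nabla\zeta+H(u)(f-\psi(u))\zeta.\tag{2}
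$$
We have $H(u)\zeta\in L^p(0,T;W^{1,p}_0)\cap L^\infty$ and $\partial_tb(u)\in L^{p'}(0,T;W^{-1,p'})+L^1$. The Alt–Luckhaus chain rule [AL, CW] gives
$$\langle\partial_tb(u),H(u)\zeta\rangle=-\int_QI(u)\zeta_t.$$
(It follows by testing with forward and backward time averages and using $H(r)(b(s)-b(r))\le I(s)-I(r)$.) Testing the equation with $H(u)\zeta$ and using (1) gives (E2) with equality. ∎

We now generalize the definition. Let $\nu_z$ be a Borel family of probability measures on some interval $[-M,M]$, and put $\mu=dz\,\nu_z(dr)$. Let $\pi_{z,r}$ be a Borel family of probability measures on $\mathbb R^N$ for which the moments
$$
X=\int\xi\,d\pi_{z,r},\qquad A=\int a(r,\xi)\,d\pi_{z,r},\qquad e=\int a(r,\xi)\cdot\xi\,d\pi_{z,r}\ge0
$$
exist everywhere and belong to $L^1(\mu)$. We call $(\mu,\pi)$, or simply $\mu$, a *measure-valued solution* if:

- for every $g\in C(\mathbb R)$, the function $\int\Phi_g\,d\nu_z$ belongs to $L^1(0,T;W^{1,1}_0)$ and
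$$\nabla\int\Phi_g\,d\nu_z=\int g(r)X(z,r)\,d\nu_z(r);\tag{3}$$
- (E1) and (E2) hold with $u$, $dz$, $A\cdot\nabla w$ replaced by $r$, $d\mu$, $e$.

An entropy solution is the special case $\nu_z=\delta_{u(z)}$, $\pi_{z,r}=\delta_{\nabla w(z)}$.

Monotonicity gives $e-A\cdot\eta-a(r,\eta)\cdot(X-\eta)\ge0$ for all $\eta$. Taking $\eta=X+\varepsilon\omega$ and letting $\varepsilon\to0^\pm$ (Minty's argument), we obtain the pointwise implication
$$e=A\cdot X\quad\Longrightarrow\quad A=a(r,X).\tag{4}$$

By (E1), the restriction of $E_k^\pm$ to $C_c^\infty(Q)$ is a nonnegative Radon measure $m_k^\pm$ on the open set $Q$. Multiplying $\zeta$ by cutoffs increasing to $1_Q$ shows that
$$E_k^\pm(\zeta)\ge\int_Q\zeta\,dm_k^\pm\quad\text{for admissible }\zeta.\tag{5}$$
Taking nonincreasing functions $\zeta=\zeta(t)\uparrow1$ gives
$$m_k^\pm(Q)\le C_0:=\|b(u_0)\|_1+\|f\|_1\qquad\text{if }\pm k\ge0.\tag{6}$$

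**Lemma 6 (levels).** Let $\mu$ be a measure-valued solution. There are a $d\phi$-null Borel set $Z$, containing $0$ and all nondegenerate closed intervals on which $\phi$ is constant, and finite measures $\tau_k$ on $Q$ for $k\notin Z$, such that
$$\mu|_{Q\times Z^c}=\tau_k(dz)\,d\phi(k).$$
Moreover:

(a) $X=A=0$ and $e=0$ hold $\mu$-a.e. on $Q\times Z$.

(b) For every $k\notin Z$ we have $\mu\{r=k\}=0$, the functions $X,A,e$ at level $k$ are $\tau_k$-integrable, and for every $\zeta$ admissible for $E_k^\pm$,
$$E_k^\pm(\zeta)\ge\int e(z,k)\zeta\,d\tau_k,\tag{7}$$
$$\int\operatorname{sgn}^\pm(r-k)\nabla\zeta\,d\mu=-\int X(z,k)\zeta\,d\tau_k.\tag{8}$$

(c) $\int e\,d\mu\le C_0(\phi(M)-\phi(-M))$.

*Proof.* Choose a $d\phi$-null set $Z$ carrying the part of the $r$-marginal of $\mu$ that is singular with respect to $d\phi$. Disintegration gives the measures $\tau_k$. We may enlarge $Z$ by any $d\phi$-null set, and we do so without comment. Since $d\phi$ has no atoms, $\mu\{r=k\}=0$ for $k\notin Z$. The integrability assertion follows from Fubini's theorem.

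For $k\notin Z$ and $0\le\zeta\in C_c^\infty(Q)$,
$$E_k^+(\zeta)-E_k^-(\zeta)=\int\big\{b(r)\zeta_t+(F(r)-A)\cdot\nabla\zeta+(f-\psi(r))\zeta\big\}\,d\mu.$$
The right side vanishes, by (E1) at levels below $-M$ and above $M$. Hence $m_k^+=m_k^-$.

By (E2), the $r$-marginal of $e\zeta\mu$ is at most $E_k^+(\zeta)\,d\phi(k)$. Using a countable dense family of $\zeta$, we get $e=0$ on $Q\times Z$ and $m_k^\pm\ge e(\cdot,k)\tau_k$ for $k\notin Z$. Now (5) gives (7), and (6) gives (c).

Let $\chi(r,k)=\operatorname{sgn}^\pm(r-k)$ for $\pm k>0$, so that $\Phi_g(r)=\int g(k)\chi(r,k)\,d\phi(k)$. For $\zeta\in C^\infty(\overline Q)$, (3) gives
$$\int g(k)\Big(\int\chi(r,k)\nabla\zeta\,d\mu\Big)d\phi(k)=-\int g(r)X\zeta\,d\mu.$$
So the $r$-marginal of $X\zeta\mu$ is absolutely continuous with respect to $d\phi$, for every $\zeta$. This implies $X=0$ on $Q\times Z$, and then $A=0$ there by (4).

Equating densities for a countable $C^1$-dense family of $\zeta$ gives (8) when $\pm k>0$. If $\zeta$ vanishes near $\partial\Omega$, then $\int\nabla\zeta\,d\mu=0$, so the two signs in (8) give the same integral. ∎

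**Lemma 7 (initial trace).** As $\varepsilon\to0$, we have $\varepsilon^{-1}\int_{\{t<\varepsilon\}}|b(r)-b(u_0(x))|\,d\mu\to0$.

*Proof.* Use $E_k^++E_k^-\ge0$ with smooth approximations of $(1-t/\varepsilon)^+\beta(x)$, where $0\le\beta\in C_c^\infty(\Omega)$. This gives
$$\limsup_{\varepsilon\to0}\frac1\varepsilon\int_{\{t<\varepsilon\}}|b(r)-b(k)|\beta\,d\mu\le\int_\Omega|b(u_0)-b(k)|\beta.$$
By boundedness, the inequality extends to $0\le\beta\in L^1(\Omega)$. Partition $\Omega$ into finitely many sets $\Omega_i$ on which $|b(u_0)-b(k_i)|\le\delta$. Take $(k,\beta)=(k_i,1_{\Omega_i})$ and sum. The upper limit in the lemma is then at most $2\delta|\Omega|$. ∎

## 3. Doubling of variables at equal levels

Let $\mu,\hat\mu$ be measure-valued solutions with the same nonlinearities, in the variables $(z,r)$ and $(z',s)$, where $z'=(t',y)$. Take one set $Z$ for both. For $k\notin Z$ define
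$$
\begin{aligned}D_k(z,z')&=e(z,k)+\hat e(z',k)-A(z,k)\cdot\hat X(z',k)-\hat A(z',k)\cdot X(z,k)\\&=\iint(a(k,\xi)-a(k,\eta))\cdot(\xi-\eta)\,d\pi_{z,k}(\xi)\,d\hat\pi_{z',k}(\eta)\ \ge\ 0.\end{aligned}
$$
Introduce the space-time fluxes
$$
\begin{aligned}G&=\big(b(r),\,F(r)-A\big),\\ G_+&=\big(b(r\vee0),\,F(r\vee0)-1_{r>0}A\big),\\ G_-&=\big(b(r\wedge0),\,F(r\wedge0)-1_{r<0}A\big),\end{aligned}
$$
and define $\hat G,\hat G_\pm$ likewise. Put
$$q=1_{r>s}(G-\hat G),\qquad q_\pm=1_{r>s}(G_\pm-\hat G_\pm).$$
Since $0\in Z$, we have $q=q_++q_-$ almost everywhere. Write $\overline\nabla=(\partial_t+\partial_{t'},\nabla_x+\nabla_y)$.

**Lemma 8.** (a) If $0\le\zeta\in C_c^\infty(Q\times Q)$, then
$$
\iint\Big\{q\cdot\overline\nabla\zeta+\big[(f(z)-\hat f(z'))^+-(\psi(r)-\psi(s))^+\big]\zeta\Big\}d\mu\,d\hat\mu\ge\int_{Z^c}\iint D_k\zeta\,d\tau_k\,d\hat\tau_k\,d\phi(k)\ge0.
$$

(b) If $0\le\zeta\in C_c^\infty\big(((0,T)\times\overline\Omega)\times Q\big)$, then
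$$
\iint\Big\{q_+\cdot\overline\nabla\zeta+(|f(z)|+|\hat f(z')|)\zeta\Big\}d\mu\,d\hat\mu\ge-\int_Q\int_Q\zeta\,d\hat m_0^-(z')\,dz.
$$

*Proof.* (a) Put
$$\Sigma=\int E_s^+(\zeta(\cdot,z'))\,d\hat\mu+\int\hat E_r^-(\zeta(z,\cdot))\,d\mu.$$
Discard the nonnegative contributions of levels in $Z$, and apply (7) at the other levels. This gives
$$\Sigma\ge\int_{Z^c}\iint(e+\hat e)\zeta\,d\tau_k\,d\hat\tau_k\,d\phi(k).\tag{9}$$
On the other hand, the definition of $E^\pm$ gives
$$
\Sigma=\iint\Big\{q\cdot\overline\nabla\zeta+1_{r>s}\big(f-\hat f-\psi(r)+\psi(s)\big)\zeta+1_{r>s}\big(A\cdot\nabla_y\zeta-\hat A\cdot\nabla_x\zeta\big)\Big\}d\mu\,d\hat\mu.
$$
Since $A=0$ on $Q\times Z$, identity (8) for $\hat\mu$ gives
$$
\begin{aligned}\iint1_{r>s}A\cdot\nabla_y\zeta\,d\mu\,d\hat\mu&=\int_{Z^c}\int A(z,k)\cdot\Big(\int1_{s<k}\nabla_y\zeta\,d\hat\mu\Big)d\tau_k(z)\,d\phi(k)\\&=\int_{Z^c}\Big(\iint A\cdot\hat X\,\zeta\,d\tau_k\,d\hat\tau_k\Big)d\phi(k).\end{aligned}\tag{10}
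$$
The inner double integral converges absolutely for each $k\notin Z$. By the first line, its value is an integrable function of $k$. No further integrability is used. In the same way,
$$-\iint1_{r>s}\hat A\cdot\nabla_x\zeta\,d\mu\,d\hat\mu=\int_{Z^c}\Big(\iint\hat A\cdot X\,\zeta\,d\tau_k\,d\hat\tau_k\Big)d\phi(k).\tag{11}$$
Subtracting (10) and (11) from (9) proves (a).

(b) All test functions in
$$\Sigma_+=\int E^+_{s^+}(\zeta(\cdot,z'))\,d\hat\mu+\int\hat E^-_{r^+}(\zeta(z,\cdot))\,d\mu$$
are admissible. Thus (9) holds for $\Sigma_+$, with $Z^c$ replaced by $Z^c\cap(0,\infty)$. For any function $g$,
$$1_{s<r^+}(g(r^+)-g(s))-1_{s<0}(g(0)-g(s))=1_{r>s}(g(r^+)-g(s^+)).$$
Also $1_{s<r^+}-1_{s<0}=1_{0\le s<r}$, and $\hat A=0$ on $\{s=0\}$. Therefore $\Sigma_+-\int_Q\hat E_0^-(\zeta(z,\cdot))\,dz$ is the $\mu\otimes\hat\mu$-integral of
$$
q_+\cdot\overline\nabla\zeta+1_{r>s^+}\big(f-\psi(r)-1_{s\ge0}(\hat f-\psi(s))\big)\zeta+1_{r>s}\big(1_{r>0}A\cdot\nabla_y\zeta-1_{s>0}\hat A\cdot\nabla_x\zeta\big).
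$$
The middle term is at most $(|f|+|\hat f|)\zeta$. The last term is computed by (10) and (11), restricted to $k>0$. Here (8) applies to $\hat\mu$ because $\zeta(z,\cdot)$ has compact support in $Q$, and to $\mu$ because $k>0$. We conclude from $D_k\ge0$. ∎

To pass to the diagonal $z=z'$ we must control the discontinuity of $1_{r>s}$. Let
$$\Gamma=dz\,\nu_z(dr)\,\hat\nu_z(ds),$$
which we also regard as a measure in $(z,r,z',s)$ concentrated on $\{z=z'\}$.

**Lemma 9 (atoms).**

(a) For $\mu$-a.e. $(z,r)$ with $\nu_z\{r\}>0$, we have $e=A\cdot X$ and $A=a(r,X)$.

(b) $A=\hat A$ holds $\Gamma$-a.e. on $\{r=s\}$.

(c) If $\nu_z=\delta_{u(z)}$ for a.e. $z$, then $u$ is an entropy solution.

*Proof.* (a) Apply Lemma 8(a) with $\hat\mu=\mu$ and $\zeta=\theta(z)\rho_\delta(z'-z)$. Here $0\le\theta\in C_c^\infty(Q)$, and $\rho_\delta$ is a standard mollifier with $\rho_\delta\ge c\delta^{-N-1}1_{B_\delta}$. Since $\overline\nabla$ annihilates $\rho_\delta(z'-z)$, the left side is bounded as $\delta\to0$. By Fatou's lemma, for $\mu$-a.e. $(z,k)\in Q\times Z^c$,
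$$
\liminf_{\delta\to0}\ \frac{\tau_k(B_\delta(z))}{\delta^{N+1}}\cdot\frac1{\tau_k(B_\delta(z))}\int_{B_\delta(z)}D_k(z,z')\,d\tau_k(z')<\infty.
$$
We use two standard facts on differentiation of a finite measure $\tau$ on $\mathbb R^{N+1}$ [EG, §§1.6–1.7]:

- ball averages of a $\tau$-integrable function converge to it $\tau$-a.e.;
- $\delta^{-N-1}\tau(B_\delta(z))\to\infty$ for $\tau$-a.e. $z$ in any given Lebesgue-null set.

By the first fact, the second factor tends to $D_k(z,z)=2(e-A\cdot X)\ge0$. The set $\{z:\nu_z\{k\}>0\}$ is Lebesgue-null, because $\mu\{r=k\}=0$. So the first factor tends to infinity $\tau_k$-a.e. on that set, which forces $e=A\cdot X$ there. On $Q\times Z$ this equality follows from Lemma 6(a). Now apply (4).

(b) We adapt the usual proof that a gradient vanishes on a level set. By (3) and the product rule, for every polynomial $P$ and every $\theta\in C_c^\infty(Q)$,
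$$-\int P(\phi(r),\phi(s))\nabla\theta\,d\Gamma=\int(\partial_1P\,X+\partial_2P\,\hat X)\,\theta\,d\Gamma.$$
By density this holds for $P\in C^1(\mathbb R^2)$. Take $P(\lambda,\lambda')=\varepsilon g(\lambda)\arctan((\lambda-\lambda')/\varepsilon)$ with $g\in C^1$, and let $\varepsilon\to0$. We obtain
$$\int1_{\phi(r)=\phi(s)}\,g(\phi(r))(X-\hat X)\,\theta\,d\Gamma=0.$$
If $\phi(r)=\phi(s)$, then either $r=s\notin Z$, or both values lie in $Z$, where $X=\hat X=0$. Hence, for a.e. $z$ and a countable dense family of $g$,
$$\sum_{r\notin Z}g(\phi(r))\big(X(z,r)-\hat X(z,r)\big)\,\nu_z\{r\}\,\hat\nu_z\{r\}=0.$$
The sum converges absolutely and $\phi$ is injective on $Z^c$. Thus $X=\hat X$ at the common atoms, and (a) gives $A=\hat A$ there.

(c) By (3) with $g=1$, we have $X=\nabla\phi(u)$. Part (a) identifies $A$ and $e$. ∎

## 4. The comparison principle

**Proposition 10.** For two measure-valued solutions and a.e. $t_0\in(0,T)$,
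$$
\begin{aligned}&\int_\Omega\iint(b(r)-b(s))^+d\nu_{t_0,x}\,d\hat\nu_{t_0,x}\,dx+\int_{\{t<t_0\}}(\psi(r)-\psi(s))^+d\Gamma\\&\qquad\le\int_\Omega(b(u_0)-b(\hat u_0))^++\int_0^{t_0}\!\!\int_\Omega(f-\hat f)^+.\end{aligned}
$$

*Proof.* **Step 1: passage to the diagonal.** Let $\rho_\delta$ be smooth probability densities on $\mathbb R^{N+1}$ whose supports shrink to $0$. They need not be even. Put $\Gamma_\delta=\rho_\delta(z'-z)\,\mu\otimes\hat\mu$.

Testing on products of continuous functions of $(z,r)$ and of $(z',s)$ shows that $\Gamma_\delta\rightharpoonup\Gamma$ as measures on $(\overline Q\times[-M,M])^2$. The two marginals of $\Gamma_\delta$ are at most $\mu$ and $\hat\mu$. Approximating $U\in L^1(\mu)$ and $\hat U\in L^1(\hat\mu)$ by continuous functions, we therefore get
$$(U-\hat U)^\pm\,\Gamma_\delta\rightharpoonup(U-\hat U)^\pm\,\Gamma.$$
Suppose that $U=\hat U$ holds $\Gamma$-a.e. on $\{r=s\}$. Then the limit measures do not charge the discontinuity set of $1_{r>s}$, and the portmanteau theorem gives
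$$1_{r>s}(U-\hat U)\Gamma_\delta\rightharpoonup1_{r>s}(U-\hat U)\Gamma.$$
By Lemma 9(b), it follows that $q\Gamma_\delta\rightharpoonup q\Gamma$ and $q_\pm\Gamma_\delta\rightharpoonup q_\pm\Gamma$.

For $\theta\in C_c^\infty((0,T)\times\overline\Omega)$ define
$$L(\theta)=\int q\cdot(\theta_t,\nabla\theta)\,d\Gamma,$$
and define $L_\pm$ in the same way with $q_\pm$. Then $L=L_++L_-$.

**Step 2: the interior.** Lemma 8(a) with $\zeta=\theta(z)\rho_\delta(z'-z)$ gives, in the limit,
$$L(\theta)\ge\int\big[(\psi(r)-\psi(s))^+-(f-\hat f)^+\big]\theta\,d\Gamma,\qquad0\le\theta\in C_c^\infty(Q).\tag{12}$$

**Step 3: the boundary.** Since $\Omega$ is Lipschitz, every point of $\overline\Omega$ has a neighbourhood $V$ for which there is a closed ball $B$ with $(\overline\Omega\cap V)+\delta B\subset\Omega$ for all small $\delta>0$. Let $\theta\ge0$ be supported in $(0,T)\times V$, and choose $\rho_\delta$ supported in $(-\delta,\delta)\times\delta B$. Then Lemma 8(b) applies to $\theta(z)\rho_\delta(z'-z)$.

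We have $\int_Q\theta(z)\rho_\delta(z'-z)\,dz\to\theta(z')$ boundedly on $Q$, and $\hat m_0^-$ is finite by (6). Hence
$$L_+(\theta)\ge-\int_Q\theta\,d\hat m_0^--\int_Q(|f|+|\hat f|)\theta.$$
By a partition of unity, this holds for all $0\le\theta\in C_c^\infty((0,T)\times\overline\Omega)$.

The hypotheses and definitions are invariant under $u\mapsto-u$. The nonlinearities become $-b(-r)$, $-a(-r,-\xi)$, and so on; for (E2), recall that $m_k^+=m_k^-$ off $Z$. Reflecting and exchanging the two solutions gives the same bound for $L_-$, with $m_0^+$ in place of $\hat m_0^-$. Thus there is a finite measure $\Lambda\ge0$ on the open set $Q$ such that
$$L(\theta)\ge-\int_Q\theta\,d\Lambda,\qquad0\le\theta\in C_c^\infty((0,T)\times\overline\Omega).\tag{13}$$

**Step 4: conclusion.** Take $0\le\vartheta\in C_c^\infty(0,T)$ and $\beta_j\in C_c^\infty(\Omega)$ with $0\le\beta_j\uparrow1$. Add (12) for $\vartheta\beta_j$ to (13) for $\vartheta(1-\beta_j)$. Since $\int_Q\vartheta(1-\beta_j)\,d\Lambda\to0$, we get
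$$\int(b(r)-b(s))^+\vartheta'\,d\Gamma\ge\int\big[(\psi(r)-\psi(s))^+-(f-\hat f)^+\big]\vartheta\,d\Gamma.$$
Let $\vartheta$ approximate $\min(t/\varepsilon,1)1_{t<t_0}$. Then let $\varepsilon\to0$ and use Lemma 7. ∎

**Proof of Theorem 1.** Proposition 10 gives the inequality for a.e. $t$. It remains to prove the continuity of $v=b(u)$.

For a.e. $h$, namely at Lebesgue points of $v$, the function $u(\cdot+h)$ is an entropy solution on $(0,T-h)$ with data $u(h)$ and $f(\cdot+h)$. This follows by inserting a time cutoff in (E1). Hence
$$\operatorname*{ess\,sup}_{t<T-h}\|v(t+h)-v(t)\|_1\le\omega(h):=\|v(h)-b(u_0)\|_1+\|f(\cdot+h)-f\|_{L^1((0,T-h)\times\Omega)}.$$
By Lemma 7, $\varepsilon^{-1}\int_0^\varepsilon\omega\to0$. So the continuous functions $\varepsilon^{-1}\int_0^\varepsilon v(\cdot+h)\,dh$ converge locally uniformly on $[0,T)$ to a representative of $v$ with $v(0)=b(u_0)$. For this representative the displayed bound holds for all $h$, and $\omega(h)\to0$ as $h\to 0$. Thus $v$ is uniformly continuous and extends to $[0,T]$. ∎

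## 5. Compactness

**Proposition 11.** Let $u_n$ be as in Theorem 3, without assuming that (P) has a solution. Put $w_n=\phi_n(u_n)$ and $A_n=a_n(u_n,\nabla w_n)$. Then $(u_n)$ is bounded in $L^\infty(Q)$, and $(\nabla w_n)$ and $(A_n)$ are equi-integrable. Every subsequence has a further subsequence along which $(u_n,\nabla w_n)$ generates a measure-valued solution of (P).

*Proof.* **Uniform bound.** By symmetry it suffices to bound $u_n$ from above for large $n$.

Suppose first that $\psi(+\infty)=\infty$ and $f_n\le C$. Choose $k\ge\sup_n\|u_0^n\|_\infty$ with $\psi(k)>C$. For large $n$ we have $\psi_n(k)>C$, and (E1) with nonincreasing $\zeta(t)$ forces $u_n\le k$.

In the other case of (B), put
$$g(t)=\|f_n^+(t)\|_\infty,\qquad\sigma(t)=\int_0^tg,\qquad c_0=\|b_n(u_0^n)\|_\infty,\qquad Y(t,c)=\int_\Omega(b_n(u_n)-c)^+dx.$$
For a.e. $c>c_0$ and every $0\le\vartheta\in W^{1,1}(0,T)$ with $\vartheta(T)=0$,
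$$\int_0^T\big(Y\vartheta'-g\,\partial_cY\,\vartheta\big)\,dt\ge0.$$
If $c<\sup b_n$, this follows from (E1) with $k=\max b_n^{-1}(c)$. Otherwise it is trivial.

Take $\vartheta=(T-t)\kappa(c-\sigma(t))$ with $0\le\kappa\in C_c^\infty(c_0,\infty)$, and integrate in $c$. The terms containing $g$ cancel, leaving $\iint Y\,\kappa(c-\sigma(t))\,dt\,dc\le0$. Thus $b_n(u_n)\le c_0+\sigma(T)$, which is bounded in $n$. Since $b_n\to b$ and $b(+\infty)=\infty$, this bounds $u_n$ from above.

From now on $|u_n|\le M$.

**Equi-integrability.** Lemma 6(c) bounds $\int_QA_n\cdot\nabla w_n$ uniformly. Fix $\ell>0$.

The continuous functions $r\mapsto\min_{|\omega|=1}a(r,R\omega)\cdot\omega$ increase to infinity with $R$, and hence do so uniformly on $[-M,M]$. The same is true for each $a_n$. Since $a_n\to a$ locally uniformly, there is one $R$ such that $a_n(r,R\omega)\cdot\omega\ge\ell$ for all $n$, $|r|\le M$ and $|\omega|=1$. By monotonicity,
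$$\ell|\xi|\le a_n(r,\xi)\cdot\xi+\ell R.\tag{14}$$
Let $K_\ell=\sup\{|a_n(r,\eta)|:n\ge1,\ |r|\le M,\ |\eta|\le\ell\}$. Use monotonicity with $\eta$ of length $\ell$ in the direction of $a_n(r,\xi)$, and then (14) with $K_\ell$ in place of $\ell$:
$$\ell|a_n(r,\xi)|\le a_n(r,\xi)\cdot\xi+K_\ell(\ell+|\xi|)\le2a_n(r,\xi)\cdot\xi+C_\ell.$$
Hence $\int_S(|\nabla w_n|+|A_n|)\le C/\ell+C'_\ell|S|$ for measurable $S\subset Q$. This is equi-integrability.

**The limit.** By the fundamental theorem on Young measures [B], a subsequence of $(u_n,\nabla w_n)$ generates a Young measure, which we write as $\nu_z(dr)\pi_{z,r}(d\xi)$. Truncating in $\xi$ and using $a_n\to a$ shows that $\xi$, $a(r,\xi)$ and $a(r,\xi)\cdot\xi$ are integrable for it. On the null set where the moments do not exist, we put $\pi_{z,r}=\delta_0$. The same truncation gives
$$\int h(r)\,e\,\zeta\,d\mu\le\liminf_n\int_Qh(u_n)A_n\cdot\nabla w_n\,\zeta$$
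for $h,\zeta$ as in (E2). By equi-integrability, for continuous $g$,
$$g(u_n)\nabla w_n\rightharpoonup\int gX\,d\nu_z,\qquad g(u_n)A_n\rightharpoonup\int gA\,d\nu_z\qquad\text{in }L^1(Q).$$
The Stieltjes integrals in (1) and (2), formed with the $n$-th nonlinearities, converge locally uniformly to those of the limit. Thus (3) and (E2) hold for $\mu$.

For all but countably many $k$ we have $\mu\{r=k\}=0$. For such $k$ we may also pass to the limit with the factor $\operatorname{sgn}^\pm(u_n-k)$, which gives (E1). Finally, $E_k^+(\zeta)$ is right-continuous in $k$ and $E_k^-(\zeta)$ is left-continuous. These one-sided approximations preserve admissibility, so (E1) holds for all $k$. ∎

## 6. Proof of Theorem 2

**Step 1: regular problems.** Choose locally uniform approximations satisfying (A1), with $\psi_n,F_n$ bounded, and with $b_n,\phi_n$ smooth and having derivatives between two positive constants that depend on $n$. Let $f_n$ be the truncation of $f$ at $\pm n$, and let $u_0^n=u_0$. Put
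$$J_n(r,\cdot)=\big(\mathrm{Id}+\tfrac1na(r,\cdot)\big)^{-1},\qquad a_n(r,\xi)=a(r,J_n(r,\xi))+\xi/n.$$
The first term of $a_n$ is the Yosida approximation, so it is monotone and $n$-Lipschitz in $\xi$. We have $|J_n(r,\xi)|\le|\xi|$. By compactness and uniqueness of the resolvent, $J_n$ is jointly continuous. Also $|J_n-\xi|=|a(r,J_n)|/n$, so $a_n\to a$ locally uniformly. Each $a_n$ satisfies (A2), (A3) and (LL) with $p=2$.

In the unknown $v=b_n(u)$, the $n$-th equation has the form
$$v_t-\operatorname{div}\mathcal A(v,\nabla v)+g(v)=f_n.$$
Here $g$ is bounded and continuous. The field $\mathcal A$ is continuous, uniformly strongly monotone in $\xi$, and satisfies $|\mathcal A|\le C(1+|\xi|)$. By the classical existence theorem for such equations [Li, AL], there is a solution $v\in L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$ with $v(0)=b_n(u_0)$.

Testing with $(\pm v-\|v(0)\|_\infty-t\|f_n\|_\infty)^+$ shows that $v$ is bounded; the convection term integrates to zero.

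To obtain (E1), test with $S_\varepsilon(v-b_n(k))\zeta$, where $S_\varepsilon(s)=\pm\min(s^\pm/\varepsilon,1)$ and $\zeta$ is admissible. The diffusion term containing $S_\varepsilon'$ is nonnegative. The term $\int S'_\varepsilon\,(F_n(u)-F_n(k))\cdot\nabla v\,\zeta$ tends to zero, by an integration by parts and the continuity of $F_n$. By Lemma 5, $u_n=b_n^{-1}(v)$ is an entropy solution.

**Step 2: strictly increasing $\psi$.** Proposition 11 gives a measure-valued solution $\mu$. Proposition 10 with $\hat\mu=\mu$ shows that $\iint(\psi(r)-\psi(s))^+d\nu_z\,d\nu_z=0$ a.e. So $\nu_z$ is a Dirac mass, and Lemma 9(c) gives an entropy solution.

**Step 3: general $\psi$.** We use a monotone perturbation, as in [AmW, AnW]. By Step 2 there is an entropy solution $u_j$ for
$$\psi_j=\psi+\tfrac1j\tanh,\qquad f_j=f+\tfrac1j.$$
For $i>j$, the function $u_i$ is also an entropy solution for $\psi_j$, with source
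$$f+\tfrac1i+\big(\tfrac1j-\tfrac1i\big)\tanh u_i\le f_j.$$
Theorem 1 gives $u_i\le u_j$. By Proposition 11 the sequence is bounded, so it converges a.e. to some $\bar u$. The associated measure-valued solution has $\nu_z=\delta_{\bar u(z)}$. By Lemma 9(c), $\bar u$ is an entropy solution of (P).

The same comparison, with $1/i$ replaced by $0$, shows that every entropy solution lies below every $u_j$. Hence $\bar u$ is the greatest one. Reflection gives the least one. ∎

## 7. Proof of Theorem 3

Let $\mu$ be any subsequential limit given by Proposition 11. Comparing it with $u$ in both directions by Proposition 10, we obtain
$$b(r)=b(u(z)),\qquad\psi(r)=\psi(u(z))\qquad\mu\text{-a.e.}\tag{15}$$

**Part (i).** By (15), $\|b_n(u_n)-b(u)\|_{L^1(Q)}\to\int|b(r)-b(u)|\,d\mu=0$, and similarly for $\psi$. Since the subsequence was arbitrary, the whole sequences converge.

Write $v_n=b_n(u_n)$ and $v=b(u)$. These functions are continuous in time by Theorem 1. For uniform convergence it suffices to show the following: along any subsequence, and for any $t_n\to t_*$, a further subsequence satisfies $v_n(t_n)\to v(t_*)$ in $L^1(\Omega)$. We may assume that $v_n(s)\to v(s)$ in $L^1(\Omega)$ for a.e. $s$ and for $s=0$.

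Fix $k\in\mathbb R$ and $0\le\beta\in C_c^\infty(\Omega)$. By (E1) and the equi-integrability of $A_n$ and $f_n$, there is a modulus of continuity $\omega$, independent of $n$, such that
$$\int_\Omega|v_n(t)-b_n(k)|\beta\le\int_\Omega|v_n(s)-b_n(k)|\beta+\omega(t-s),\qquad0\le s\le t\le T.$$
Take $t=t_n$ and let $n\to\infty$. Then let $s\uparrow t_*$ through times of convergence, or take $s=0$ if $t_*=0$. We get
$$\limsup_n\int_\Omega|v_n(t_n)-b(k)|\beta\le\int_\Omega|v(t_*)-b(k)|\beta.$$
The partition argument of Lemma 7 now gives $v_n(t_n)\to v(t_*)$.

**Part (ii).** By (S) and (15), $\phi(r)=w(z)$ holds $\mu$-a.e., where $w=\phi(u)$. So $w_n\to w$ in $L^1(Q)$. For a.e. $z$ there are two cases.

- If $\phi^{-1}(w(z))$ is a nondegenerate interval, then $\nu_z$ is carried by $Z$. Hence $X=A=0$ and $e=0$. Also $\nabla w(z)=0$.
- Otherwise $\nu_z=\delta_{u(z)}$. Then $X=\nabla w$ by (3), and Lemma 9(a) applies.

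In both cases, $\mu$-a.e.,
$$X=\nabla w,\qquad A=a(r,\nabla w)=a(u,\nabla w),\qquad e=A\cdot X.$$
This identifies the weak limits of $\nabla w_n$ and $A_n$.

The last equality says that $\iint(a(r,\xi)-a(r,\eta))\cdot(\xi-\eta)\,d\pi_{z,r}\,d\pi_{z,r}=0$. Under strict monotonicity it follows that $\pi_{z,r}=\delta_{\nabla w(z)}$. Then $\nabla w_n$ and $A_n$ converge in measure, and hence in $L^1$ by equi-integrability.

**Part (iii).** A weak-* cluster point has the form $u'(z)=\int r\,d\nu_z$ for some $\mu$ as above. By (B), the level sets of $b+\psi$ are compact intervals. By (15), $u'(z)$ and $u(z)$ lie in the same one. Thus $b,\psi,\phi,F$ take the same values at $u$ and $u'$. Also $a(u',\nabla w)=a(u,\nabla w)$, since $\nabla w=0$ a.e. on $\{u\ne u'\}$.

Consequently $E_k^\pm[u']=E_k^\pm[u]$, unless $k$ lies in a nondegenerate level interval $[\alpha,\beta]$ of $b+\psi$. Such $k$ form a $d\phi$-null set, so $u'$ satisfies (E2).

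For such a $k$, put $g=f-\psi(u)$ and $S=\{\alpha\le u\le\beta\}$. Then
$$E_k^+[u'](\zeta)=E_\beta^+[u](\zeta)+\int_{\{k<u'\le\beta\}}g\zeta.$$
Letting $l\uparrow\alpha$ in $m_l^+[u]\ge0$ gives $m_\beta^+[u]+1_Sg\,dz\ge0$. Since also $m_\beta^+[u]\ge0$, we have $m_\beta^+[u]\ge1_Sg^-dz$.

A function admissible for $E_k^+$ is admissible for $E_\beta^+$, so (5) gives $E_k^+[u'](\zeta)\ge0$. The other sign follows by reflection. ∎

## 8. Proof of Theorem 4

The mechanism is non-uniqueness for an ordinary differential equation with non-Lipschitz right side. It is familiar for stationary convection–diffusion problems; compare [CC, BW].

Let $b+\psi$ be constant on $[\alpha,\beta]$, with $\phi(\alpha)<\phi(\beta)$. After a reflection if necessary, choose $0<\lambda_1<\lambda_2$ in $(\phi(\alpha),\phi(\beta))$, and put $d=\lambda_2-\lambda_1$.

Let $\Theta(x)=\sin^2(\pi x/2)$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. Then $\Theta'=\pi\sqrt{\Theta(1-\Theta)}$ is Lipschitz. For $c\in\{1,2\}$ define
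$$
\begin{aligned}w_c(x)&=\lambda_1\big[\Theta(x)-\Theta(x-4)\big]+d\big[\Theta(x-c)-\Theta(x-3)\big],\\ K(\lambda)&=\pi\sqrt{\big((\lambda-\lambda_1)(\lambda_2-\lambda)\big)^+}.\end{aligned}
$$
Then $w_c(0)=w_c(5)=0$, and
$$P:=K(w_c)-w_c'=2d\,\Theta'(x-3)-\lambda_1\big[\Theta'(x)-\Theta'(x-4)\big]$$
is Lipschitz and independent of $c$.

Let $U_c=\gamma(w_c)$, where $\gamma$ is a monotone right inverse of $\phi$ on $[0,\lambda_2]$. The functions $U_1,U_2$ differ only in $(1,3)$, where both take values in $[\alpha,\beta]$. So $b(U_c)$ and $\psi(U_c)$ are independent of $c$. Set
$$F=K\circ\phi,\qquad u_0=U_1,\qquad f=P'+\psi(U_1).$$
For every measurable $c:(0,T)\to\{1,2\}$, the function $u(t,x)=U_{c(t)}(x)$ is a weak solution of (P).

We check (E1). The time and initial terms cancel, because $b(u)=b(u_0)$. Let $\lambda=\phi(k)$. Almost everywhere on $\{w=\lambda\}$ we have $P=K(\lambda)$ and $P'=0$. Therefore
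$$E_k^\pm(\zeta)=\int_Q\operatorname{sgn}^\pm(w-\lambda)\,\partial_x\big[(P-K(\lambda))\zeta\big].$$
For fixed $t$, integrate over each component of $\{\pm(w-\lambda)>0\}$. An endpoint at which $w=\lambda$ contributes $|w_x|\zeta\ge0$. Any other endpoint lies on $\partial\Omega$ and occurs only if $\pm k<0$, in which case $\zeta$ vanishes there. So (E1) holds, and $u$ is an entropy solution by Lemma 5.

Finally, let $c_n$ alternate between $1$ and $2$ on consecutive intervals of length $2^{-n}T$, and let $u_n=U_{c_n(t)}$. For $n\ne m$,
$$\|\phi(u_n)-\phi(u_m)\|_{L^1(Q)}=\tfrac T2\|w_1-w_2\|_{L^1(\Omega)}>0.$$
Hence no subsequence of $\phi(u_n)$ converges. ∎

These data are bounded, so they satisfy (B) whenever $(b+\psi)(\mathbb R)=\mathbb R$, and this range condition is itself implied by (B). Thus (S) is necessary and sufficient for the convergence $\phi_n(u_n)\to\phi(u)$ to hold in the generality of Theorem 3.

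## References

[AL] H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).

[Am] K. Ammar, Renormalized entropy solutions for degenerate nonlinear evolution problems, *Electron. J. Differential Equations* 2009, No. 147.

[AR] K. Ammar, H. Redwane, Degenerate stationary problems with homogeneous boundary conditions, *Electron. J. Differential Equations* 2008, No. 30.

[AmW] K. Ammar, P. Wittbold, Existence of renormalized solutions of degenerate elliptic-parabolic problems, *Proc. Roy. Soc. Edinburgh A* 133 (2003).

[ABKO] B. Andreianov, M. Bendahmane, K. H. Karlsen, S. Ouaro, Well-posedness results for triply nonlinear degenerate parabolic equations, *J. Differential Equations* 247 (2009). Theorem numbers refer to the 2008 arXiv version.

[ABO] B. Andreianov, M. Bendahmane, S. Ouaro, Structural stability for variable exponent elliptic problems II: the p(u)-Laplacian and coupled problems, *Nonlinear Anal.* 72 (2010).

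[AnW] B. Andreianov, P. Wittbold, Convergence of approximate solutions to an elliptic-parabolic equation without the structure condition, *NoDEA* 19 (2012).

[B] J. M. Ball, A version of the fundamental theorem for Young measures, *Lecture Notes in Physics* 344, Springer, 1989.

[BT] Ph. Bénilan, H. Touré, Sur l'équation générale $u_t=a(\cdot,u,\varphi(\cdot,u)_x)_x+v$ dans $L^1$. II, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 12 (1995).

[BW] Ph. Bénilan, P. Wittbold, On mild and weak solutions of elliptic-parabolic problems, *Adv. Differential Equations* 1 (1996).

[C] J. Carrillo, Entropy solutions for nonlinear degenerate problems, *Arch. Ration. Mech. Anal.* 147 (1999).

[CC] J. Carrillo, M. Chipot, On some nonlinear elliptic equations involving derivatives of the nonlinearity, *Proc. Roy. Soc. Edinburgh A* 100 (1985).

[CW] J. Carrillo, P. Wittbold, Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems, *J. Differential Equations* 156 (1999).

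[CP] G.-Q. Chen, B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003).

[D] R. J. DiPerna, Measure-valued solutions to conservation laws, *Arch. Ration. Mech. Anal.* 88 (1985).

[DET] J. Droniou, R. Eymard, K. S. Talbot, Convergence in $C([0,T];L^2(\Omega))$ of weak solutions to perturbed doubly degenerate parabolic equations, *J. Differential Equations* 260 (2016).

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[K] S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Mat. Sb.* 81 (1970).

[Li] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[Liu] R. Liu, An entropy approach to doubly nonlinear parabolic obstacle problems, arXiv:2608.10666 (2026).
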